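# CALDERÓN COMMUTATORS FOR SYMMETRIC MARKOV PROCESSES WITH JUMPS

Claude

*Autonomous unpublished manuscript*

Let $-A$ be the generator of a symmetric Markov process $X$. We show that the commutator $[\sqrt A,b]$ is bounded on $L^p$, $1<p<\infty$, whenever the square root of the quadratic variation of $b(X)$ has expectation at most $K\sqrt t$. The bound is $C_pK$. Jumps of any size are allowed, and nothing is assumed about volume growth or heat kernels. A partial converse gives a characterization for stable-like processes with measurable coefficients.

**1. Introduction and framework.** A classical theorem of Calderón [2] states that, for a Lipschitz function $b$ on $\mathbb R^d$ and $1<p<\infty$,

$$\|\sqrt{-\Delta}\,(bf)-b\sqrt{-\Delta}\,f\|_p\le C\|\nabla b\|_\infty\|f\|_p.\tag{1.1}$$

This allows the nonlocal operator $\sqrt{-\Delta}$ to be localized like a differential operator of order one. The same estimate can be sought for the generator $-A$ of any symmetric Markov process. Once the process jumps, however, even the right condition on $b$ is unclear. For the symmetric stable process on the line, Murray [14] showed that $[\sqrt A,b]$ is bounded on $L^2$ precisely when $\sqrt A\,b\in\mathrm{BMO}$, and such a function may have infinite carré du champ.

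Calderón's theorem was extended to divergence form elliptic operators on $\mathbb R^d$ by Chen, Ding and Hofmann [4]. Constantin and Ignatova [7] proved a related estimate for the Dirichlet Laplacian on a smooth domain, and Lenzmann and Schikorra [10] derived many Euclidean commutator estimates from harmonic extensions. These arguments depend on the geometry of the state space. So does the semigroup version of the paraproducts of Coifman and Meyer [5] developed by Bernicot, Coulhon and Frey [1], which assumes volume doubling and heat kernel bounds. Some structure is needed, since McIntosh [13] found self-adjoint operators $D$ and $B$ for which $[D,B]$ is bounded while $[|D|,B]$ is not. We know of no result in the literature that covers a general weighted graph, even for $p=2$.

We prove here that the Markov property is all the structure required. If the quadratic variation of $b(X)$ satisfies

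$$\mathbf E_x\big[\,[b(X)]_t^{1/2}\,\big]\le K\sqrt t\qquad\text{for every }t>0\text{ and quasi-every }x,\tag{1.2}$$

then $[\sqrt A,b]$ has norm at most $C_pK$ on $L^p$, with $C_p$ depending on $p$ alone. The result contains both (1.1) and the sufficiency part of Murray's theorem. We do not obtain a condition that is necessary and sufficient for every $X$, but we do for local processes and for stable-like processes.

Let $E$ be a locally compact separable metric space, $m$ a positive Radon measure with full support, and $(\mathcal E,\mathcal F)$ a regular symmetric Dirichlet form on $L^2(E;m)$. Let $X$ be its Hunt process, with lifetime $\zeta$ and semigroup $P_t=e^{-tA}$. Thus $\mathcal F=\mathrm{Dom}(\sqrt A)$. The space $\mathcal F_{\rm loc}$ consists of the functions that agree, on each relatively compact open set, with an element of $\mathcal F$. Such functions are always taken Borel and quasi-continuous. We write $\mathcal E(u):=\mathcal E(u,u)$, and refer to [9] for the facts recalled next.

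Let $\mu^c_{\langle u,v\rangle}$ be the strongly local part of the energy measure, $J$ the jumping measure and $\kappa$ the killing measure. Put $\delta u(x,y):=u(y)-u(x)$, and regard $\mu^c_{\langle u,v\rangle}$ as a measure on the diagonal of $E\times E$. The Beurling–Deny formula then reads

$$\mathcal E(u,v)=\Gamma(u,v)(E\times E)+\int uv\,d\kappa,\qquad \Gamma(u,v):=\tfrac12\mu^c_{\langle u,v\rangle}+\delta u\,\delta v\,J.\tag{1.3}$$

The measure $\Gamma(u):=\Gamma(u,u)$ is also defined for $u\in\mathcal F_{\rm loc}$. It is symmetric in $(x,y)$, and its marginals charge no polar set. For Borel $\varphi,\psi$ on $E\times E$,

$$\int|\varphi\psi|\,d|\Gamma(u,v)|\le\Big(\int\varphi^2d\Gamma(u)\Big)^{1/2}\Big(\int\psi^2d\Gamma(v)\Big)^{1/2}.\tag{1.4}$$

Given $z=(z^1,\dots,z^n)$ with bounded components in $\mathcal F$, and a function $\varphi$ on $\mathbb R^n$, set

$$\overline\varphi(x,y):=\int_0^1\varphi\big((1-s)z(x)+sz(y)\big)\,ds.$$

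In agreement with this, $\bar u(x,y):=\frac12(u(x)+u(y))$ for a function $u$ on $E$. If $\Phi\in C^1(\mathbb R^n)$ and $\Phi(0)=0$, then $\Phi(z)\in\mathcal F$ and

$$\Gamma(\Phi(z),v)=\sum_i\overline{\partial_i\Phi}\;\Gamma(z^i,v).\tag{1.5}$$

On the diagonal this is the chain rule of [9], Theorem 3.2.2. Off the diagonal it is the fundamental theorem of calculus.

DEFINITION 1.1 (*Carleson condition*). For $b\in\mathcal F_{\rm loc}$ and $r>0$, define a measure on $E$ by

$$\nu^b_r(dx):=\tfrac12\mu^c_{\langle b\rangle}(dx)+\int_{y\in E}\big(|\delta b|^2\wedge r|\delta b|\big)\,J(dx,dy).\tag{1.6}$$

We say that $b$ satisfies the *Carleson condition* if

$$\int u^2\,d\nu^b_r\le\|u\|_2^2+r^2\mathcal E(u)\qquad\text{for all }r>0\text{ and }u\in\mathcal F.\tag{1.7}$$

Let $\|b\|_*$ be the infimum of those $K>0$ for which $b/K$ satisfies this condition.

Note that $\nu_r^b$ increases with $r$, and that $\nu_r^{b/K}\le K^{-1}\nu_r^b$ for $K\ge1$. For $f,g\in\mathcal F$ with $bf,bg\in L^2$, the commutator is represented by the antisymmetric form

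$$\mathcal C_b(f,g):=(bf,\sqrt A\,g)_m-(\sqrt A\,f,bg)_m .$$

With $p'$ the conjugate exponent, Theorem 3.5 below asserts that

$$|\mathcal C_b(f,g)|\le C_p\|b\|_*\|f\|_p\|g\|_{p'}.\tag{1.8}$$

Proposition 4.1 shows that (1.2) implies $\|b\|_*\le8K$. The converse statements are Theorems 4.3 and 4.4.

Only the quadratic variation of $b(X)$ enters the hypothesis. This reflects the fact that the commutator is built from the increment $b(X_t)-b(X_0)$, which is odd under time reversal, whereas the zero-energy part of $b(X)$ is even (compare Lyons and Zheng [11]).

The proof uses harmonic extensions, as in [2, 10], and a Bellman function of the type introduced by Nazarov and Treil [15] and applied to general semigroups by Carbonaro and Dragičević [3]. In place of a decomposition of space we use one by level sets, in the spirit of Maz'ya's truncation method [12] and of the atomic decomposition of tent spaces [6]. The two steps that replace geometric arguments are Lemma 3.2, a stopping construction with controlled energy, and Lemma 3.3, an almost orthogonality estimate.

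**2. Weighted energy estimates.** We fix $1<p<\infty$. In this section and the next, $C$ denotes a constant depending only on $p$. We begin with a second-order chain rule.

LEMMA 2.1. *Let $z=(z^1,\dots,z^n)$ have bounded components in $\mathrm{Dom}(A)$, and let $\Phi\in C^2(\mathbb R^n)$ satisfy $\Phi(0)=0$ and $\nabla\Phi(0)=0$.*

(i) *We have*

$$\int\nabla\Phi(z)\cdot Az\,dm=\sum_{i,j}\int\overline{\partial_{ij}\Phi}\,d\Gamma(z^i,z^j)+\int z\cdot\nabla\Phi(z)\,d\kappa.$$

(ii) *For bounded $v\in\mathcal F$,*

$$|\mathcal E(\Phi(z),v)|\le\int|v\,\nabla\Phi(z)\cdot Az|\,dm+\|v\|_\infty\,\mathcal R(\Phi,z),$$

*where*

$$\mathcal R(\Phi,z):=\sum_{i,j}\int\overline{|\partial_{ij}\Phi|}\,d|\Gamma(z^i,z^j)|+\int|z\cdot\nabla\Phi(z)-\Phi(z)|\,d\kappa.$$

PROOF. For (i), apply (1.3) and (1.5) to $\sum_i\mathcal E(z^i,\partial_i\Phi(z))$. For (ii), write

$$\int v\,\nabla\Phi(z)\cdot Az\,dm-\mathcal E(\Phi(z),v)=\sum_i\mathcal E(z^i,v\,\partial_i\Phi(z))-\mathcal E(\Phi(z),v).$$

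The strongly local part of the right-hand side is $\frac12\sum_{i,j}\int v\,\partial_{ij}\Phi(z)\,d\mu^c_{\langle z^i,z^j\rangle}$. The killing part is $\int v\,(z\cdot\nabla\Phi(z)-\Phi(z))\,d\kappa$. With $R(a,a'):=\Phi(a')-\Phi(a)-\nabla\Phi(a)\cdot(a'-a)$, the jump part is

$$\int\big(v(x)R(z(x),z(y))+v(y)R(z(y),z(x))\big)\,J(dx,dy).$$

By Taylor's formula, $|R(z(x),z(y))|+|R(z(y),z(x))|\le\sum_{i,j}\overline{|\partial_{ij}\Phi|}\,|\delta z^i\,\delta z^j|$. □

The Poisson semigroup is

$$Q_r:=e^{-r\sqrt A}=\int_0^\infty\eta_r(t)P_t\,dt,\qquad\eta_r(t):=\frac{r}{2\sqrt\pi}\,t^{-3/2}e^{-r^2/4t}.\tag{2.1}$$

Put $D_r:=Q_r-Q_{2r}$. Since $\eta_s\le(s/r)\eta_r$ for $s\ge r$,

$$Q_s\phi\le\frac sr\,Q_r\phi\quad(s\ge r,\ \phi\ge0),\qquad|D_rf|\le Q_r|f|.\tag{2.2}$$

The function $\eta_1$ has a decreasing integrable majorant. The Hopf–Dunford–Schwartz maximal ergodic theorem therefore gives (see [16])

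$$\Big\|\sup_{r>0}Q_r|\phi|\Big\|_q\le C_q\|\phi\|_q,\qquad1<q<\infty,\tag{2.3}$$

where $C_q$ depends only on $q$.

From now on, $q:=p\wedge p'$ and $\gamma:=q(1-2/p)$, so that $|\gamma|=2-q<1$. The set

$$\mathcal K:=\{z=(u,v,w)\in\mathbb R^3\mid w\ge0,\ |u|\le w^{q/p},\ |v|\le w^{q/p'}\}$$

is convex. For $w>0$ define the weights

$$h_1:=w^\gamma,\qquad h_2:=w^{-\gamma},\qquad h_3:=w^{q-2},$$

and set $h_i:=0$ for $w=0$. Writing $(z^1,z^2,z^3)=(u,v,w)$, we have on $\mathcal K\setminus\{0\}$

$$h_1h_2=1,\qquad h_i\,(z^i)^2\le w^q\quad(i=1,2,3).\tag{2.4}$$

We also put $\tilde v:=h_2^{1/2}v$.

DEFINITION 2.2. A triple of functions $z=(u,v,w)$ is *admissible* if it takes values in $\mathcal K$ and its components are bounded elements of $\mathrm{Dom}(A)$. For such $z$ and $r>0$, set

$$\begin{aligned}e(z)&:=\sum_i\int\overline{h_i}\,d\Gamma(z^i)+\int w^q\,d\kappa,\\ N_r(z)&:=r^2e(z)+\int\Big(h_2v^2+r^4\sum_ih_i\,(Az^i)^2\Big)dm.\end{aligned}\tag{2.5}$$

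LEMMA 2.3. *Let $z$ be admissible. Suppose that countably many functions $\varphi_\lambda\in C^1(\mathbb R^3)$ satisfy $\sum_\lambda\varphi_\lambda^2\le w^q$ and $\sum_\lambda(\partial_i\varphi_\lambda)^2\le h_i$ on $\mathcal K$, for $i=1,2,3$. Then $\sum_\lambda\mathcal E(\varphi_\lambda(z))\le3e(z)$.*

PROOF. By (1.4), (1.5) and Jensen's inequality, $\Gamma(\varphi_\lambda(z))\le3\sum_i\overline{(\partial_i\varphi_\lambda)^2}\,\Gamma(z^i)$. Sum over $\lambda$ and add the killing parts. □

PROPOSITION 2.4. *Let $f,g\in L^1\cap L^\infty$ with $\|f\|_p=\|g\|_{p'}=1$, and put*

$$\phi:=|f|^{p/q}+|g|^{p'/q},\qquad w_r:=Q_r\phi.$$

*Let $z_r$ be either $(Q_rf,D_rg,w_r)$ or $(D_rf,D_rg,w_r)$. Then $z_r$ is admissible, and $N_r(z_r)\le\mathcal N(r)$ for a Borel function $\mathcal N$ with $\int_0^\infty\mathcal N(r)\,dr/r\le C$.*

PROOF. Note that $\|\phi\|_q\le2$. By (2.2) and Jensen's inequality, $z_r$ is admissible, and so are

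$$Z_r:=(Q_rf,Q_rg,w_r),\qquad Y_r:=(D_rf,D_rg,w_r).$$

*Step 1.* Fix $\varepsilon\in\,]0,1]$ and write $W:=w+\varepsilon$. Let $h_i^\varepsilon$ be the weights $h_i$ with $W$ in place of $w$. On $\mathcal K$ we still have $h_i^\varepsilon(z^i)^2\le W^q$. Put

$$V(w):=W^q-\varepsilon^q-q\varepsilon^{q-1}w,$$

so that $0\le V(w)\le w^q$. Define $e^\varepsilon$ and $N_r^\varepsilon$ by (2.5), with $h_i^\varepsilon$ and $V(w)$ in place of $h_i$ and $w^q$. Set

$$\Psi_0:=h_1^\varepsilon u^2+h_2^\varepsilon v^2,\qquad\Psi:=\Psi_0+LV,\qquad L:=\frac{13}{q(q-1)}.$$

For $|\beta|<1$, the Hessian of $(a,w)\mapsto a^2W^\beta$ is at least $\mathrm{diag}(W^\beta,-6a^2W^{\beta-2})$. Hence $\nabla^2\Psi\ge\mathrm{diag}(h_1^\varepsilon,h_2^\varepsilon,h_3^\varepsilon)$ on $\mathcal K$. As $\Psi$ and $\nabla\Psi$ vanish at $0$, convexity gives $z\cdot\nabla\Psi\ge\Psi\ge V$ on $\mathcal K$. Lemma 2.1(i), applied to a smooth extension of $\Psi$ from $\{w\ge0\}$, now yields

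$$e^\varepsilon(z)\le\int\nabla\Psi(z)\cdot Az\,dm\qquad\text{for admissible }z.\tag{2.6}$$

Define

$$F(r):=\int\Psi(Z_r)\,dm,\quad F_0(r):=\int V(w_r)\,dm,\quad G(r):=\sum_i\int h_i^\varepsilon(w_r)(\partial_rZ_r^i)^2\,dm.$$

By (2.1), $r\mapsto Z_r$ is smooth on $]0,\infty[$ with values in $L^2\cap L^\infty$, and $\partial_r^2Z_r=AZ_r$. Differentiating twice and using (2.6) and Lemma 2.1(i), we find

$$F''(r)\ge G(r)+e^\varepsilon(Z_r),\qquad F_0''(r)\ge\int V'(w_r)\,Aw_r\,dm\ge0.\tag{2.7}$$

Thus $F+F_0$ is convex and nonnegative. It is also bounded, because $\Psi\le Cw^q+\varepsilon^{|\gamma|}(u^2+v^2)$ on $\mathcal K$. Consequently,

$$\int_0^\infty r\,(F''+F_0'')\,dr\le\sup(F+F_0)\le C+\varepsilon^{|\gamma|}\big(\|f\|_2^2+\|g\|_2^2\big).\tag{2.8}$$

The last term equals $2$ if $p=2$, and otherwise tends to $0$ with $\varepsilon$.

*Step 2.* We claim that, for $r\le s\le2r$ and each $i$,

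$$\int h_i^\varepsilon(w_r)\big((\partial_sZ_s^i)^2+r^2(AZ_s^i)^2\big)\,dm\le C\,G(r/2).\tag{2.9}$$

Let $\rho:=r/2$, $\sigma:=s-\rho\in[\rho,3\rho]$ and $\psi:=\partial_\rho Z^i_\rho$. Both $\partial_sZ^i_s=Q_\sigma\psi$ and $\sigma AZ_s^i=\sigma\partial_\sigma Q_\sigma\psi$ have the form

$$T\psi=\int_0^\infty a(t)\eta_\sigma(t)P_t\psi\,dt,$$

with $a(t)=1$ or $a(t)=1-\sigma^2/2t$. In either case $\int a^2\eta_\sigma\,dt\le2$. Write $h_i^\varepsilon(w_r)=W_r^\beta$, where $W_r:=w_r+\varepsilon$ and $|\beta|<1$.

If $\beta\ge0$, then $(T\psi)^2\le2Q_\sigma(\psi^2)$. Symmetry, Jensen's inequality and (2.2) give

$$\int W_r^\beta(T\psi)^2dm\le2\int\psi^2\,Q_\sigma(W_r^\beta)\,dm\le2\int\psi^2W_{r+\sigma}^\beta\,dm\le10\int\psi^2W_\rho^\beta\,dm.$$

If $\beta<0$, the Cauchy–Schwarz inequality gives

$$(T\psi)^2\le Q_\sigma(W_\rho^{-\beta})\int_0^\infty a^2\eta_\sigma\,P_t(\psi^2W_\rho^\beta)\,dt.$$

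Here $Q_\sigma(W_\rho^{-\beta})\le W_s^{-\beta}\le2W_r^{-\beta}$. Multiply by $W_r^\beta$ and integrate, using that $P_t$ contracts $L^1$. This proves (2.9).

Since $D_r=-\int_r^{2r}\partial_sQ_s\,ds$, it follows that

$$H(r):=\int\Big(\Psi_0(Y_r)+r^4\sum_ih_i^\varepsilon(w_r)\big((AY_r^i)^2+(AZ_r^i)^2\big)\Big)dm\le Cr^2G(r/2).\tag{2.10}$$

*Step 3.* On $\mathcal K$ we have $\Psi_0\le2W^q$, and hence $|\partial_i\Psi_0|\le2(\Psi_0h_i^\varepsilon)^{1/2}$ for $i=1,2,3$. So (2.6) and (2.7) give

$$r^2e^\varepsilon(Y_r)\le CH(r)+Lr^2F_0''(r).$$

Each component of $z_r$ is the corresponding component of $Z_r$ or of $Y_r$, and the weights depend on $w_r$ only. With (2.7) and (2.10), we conclude that

$$N_r^\varepsilon(z_r)\le Cr^2\big(F''(r)+F''(r/2)+F_0''(r)\big).$$

Let $\mathcal N(r)$ be the lower limit of the right-hand side along $\varepsilon=1/n$. Fatou's lemma gives $N_r(z_r)\le\mathcal N(r)$ and, together with (2.8), the bound on the integral. □

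**3. The commutator estimate.** Until Theorem 3.5, $b\in\mathcal F_{\rm loc}$ is bounded and satisfies (1.7). We write $\nu_r$ for $\nu_r^b$. Put

$$S_r:=\{(x,y)\mid|\delta b(x,y)|\le r\}.$$

This set is symmetric and contains the diagonal. For Borel $\varphi\ge0$,

$$\int_{S_r}\varphi(x)\,d\Gamma(b)\le\int\varphi\,d\nu_r.\tag{3.1}$$

LEMMA 3.1. *Multiplication by $b$ is bounded on $\mathcal F$. For $u,v\in\mathcal F$,*

$$\mathcal T(u,v):=\mathcal E(bu,v)-\mathcal E(u,bv)=\int\bar u\,d\Gamma(b,v)-\int\bar v\,d\Gamma(b,u),\tag{3.2}$$

*and both integrals converge absolutely.*

PROOF. Taking $r\ge2\|b\|_\infty$ in (3.1), we get $\int\bar u^2d\Gamma(b)\le\|u\|_2^2+r^2\mathcal E(u)$. If $u\in\mathcal F\cap C_c(E)$, then $bu\in\mathcal F$ and $\Gamma(bu,v)=\bar b\,\Gamma(u,v)+\bar u\,\Gamma(b,v)$. Hence

$$\mathcal E(bu)\le2\|b\|_\infty^2\mathcal E(u)+2\int\bar u^2d\Gamma(b),$$

and (3.2) holds on $\mathcal F\cap C_c(E)$. The general case follows by density and (1.4). □

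We next fix scales $r_k=2^{-k}r_0$ and admissible triples $z_k=(u_k,v_k,w_k)$, $0\le k\le n$. Put $w^*:=\max_kw_k$, and assume that

$$\Sigma:=\int(w^*)^q\,dm+\sum_kN_{r_k}(z_k)<\infty.$$

The index $\lambda$ will run over $\{2^j\mid j\in\mathbb Z\}$. We sort the points of $E$ according to the first scale at which the level $\lambda$ is exceeded:

$$E_{\lambda,j}:=\{w_j>\lambda\}\cap\bigcap_{i<j}\{w_i\le\lambda\},\qquad\Theta_\lambda:=\sum_j\nu_{r_j}(E_{\lambda,j}).$$

LEMMA 3.2. *We have $\sum_\lambda\lambda^q\,\Theta_\lambda\le C\Sigma$.*

PROOF. Choose a smooth $\psi:\mathbb R\to[0,\pi/2]$ that equals $0$ on $]-\infty,1/2]$ and $\pi/2$ on $[1,\infty[$. For fixed $\lambda$, define

$$a_j:=\psi(w_j/\lambda),\qquad\theta_j:=\sin a_j\prod_{i<j}\cos a_i .$$

Then $\sum_{i\le j}\theta_i^2=1-\prod_{i\le j}\cos^2a_i$. This equals $1$ on $E_{\lambda,j}$ and is at most $\mathbf 1_{\{w^*>\lambda/2\}}$ everywhere.

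As a function of $(a_0,\dots,a_j)$, $\theta_j$ vanishes at the origin and has partial derivatives bounded by $1$. So $\theta_j\in\mathcal F$ and

$$r_j\,\mathcal E(\theta_j)^{1/2}\le\sum_{i\le j}2^{i-j}\,r_i\,\mathcal E(a_i)^{1/2}.$$

By Young's inequality, $\sum_jr_j^2\mathcal E(\theta_j)\le4\sum_ir_i^2\mathcal E(a_i)$.

The sets $E_{\lambda,j}$, $0\le j\le n$, are disjoint, and $\nu_{r_j}\le\nu_{r_i}$ for $i\le j$. Therefore (1.7) gives

$$\Theta_\lambda=\sum_j\sum_{i\le j}\int_{E_{\lambda,j}}\theta_i^2\,d\nu_{r_j}\le\sum_i\int\theta_i^2\,d\nu_{r_i}\le m(w^*>\lambda/2)+4\sum_ir_i^2\,\mathcal E(\psi(w_i/\lambda)).$$

Multiply by $\lambda^q$ and sum over $\lambda$. The first term contributes at most $C\int(w^*)^q\,dm$. For the second, Lemma 2.3 applies to a constant multiple of the family $\lambda^{q/2}\psi(w/\lambda)$ and gives $\sum_\lambda\lambda^q\mathcal E(\psi(w_i/\lambda))\le Ce(z_i)$. □

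Choose a nonnegative $\chi\in C_c^\infty(]1,4[)$ with $\sum_\lambda\chi(w/\lambda)=1$ for $w>0$. Define smooth functions on $\mathbb R^3$ by

$$\Phi_\lambda(u,v,w):=\chi(w/\lambda)\,uv.$$

Let $I_\lambda$ be the indicator of $\{\lambda<w<4\lambda\}$, so that $\sum_\lambda I_\lambda\le2$. From (2.4) we obtain, on $\mathcal K$,

$$\begin{aligned}|\Phi_\lambda|&\le CI_\lambda\lambda^{q/2}|\tilde v|\le CI_\lambda\lambda^q,&\qquad|\partial_i\Phi_\lambda|&\le CI_\lambda\lambda^{q/2}h_i^{1/2},\\ |\partial_{ij}\Phi_\lambda|&\le CI_\lambda(h_ih_j)^{1/2},&|z\cdot\nabla\Phi_\lambda-\Phi_\lambda|&\le CI_\lambda w^q.\end{aligned}\tag{3.3}$$

Set $U_{\lambda,k}:=r_k\Phi_\lambda(z_k)$ and $U_\lambda:=\sum_kU_{\lambda,k}$.

LEMMA 3.3. *We have $\sum_\lambda\lambda^{-q}\,\mathcal E(U_\lambda)\le C\Sigma$.*

PROOF. Let $j\le k$, and put $d_j:=r_j^2\big(\sum_ih_i(w_j)(Az_j^i)^2\big)^{1/2}$. By (3.3),

$$|\nabla\Phi_\lambda(z_j)\cdot Az_j|\le C\lambda^{q/2}r_j^{-2}d_j,\qquad|U_{\lambda,k}|\le Cr_k\lambda^{q/2}I_\lambda(w_k)|\tilde v_k|\le Cr_k\lambda^q.$$

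The second line of (3.3), together with (1.4), shows that $\sum_\lambda\mathcal R(\Phi_\lambda,z_j)\le Ce(z_j)$. We apply Lemma 2.1(ii) to $\Phi_\lambda(z_j)$, with the finer-scale function $U_{\lambda,k}$ as test function. This gives

$$\begin{aligned}\sum_\lambda\lambda^{-q}|\mathcal E(U_{\lambda,j},U_{\lambda,k})|&\le C\,\frac{r_k}{r_j}\Big(\int|\tilde v_k|\,d_j\,dm+r_j^2e(z_j)\Big)\\&\le C\,2^{j-k}\big(N_{r_j}(z_j)+N_{r_k}(z_k)\big).\end{aligned}$$

Summing over $j\le k$ finishes the proof. □

PROPOSITION 3.4. *We have $\big|\sum_kr_k\,\mathcal T(u_k,v_k)\big|\le C\Sigma$.*

PROOF. We split (3.2) at $|\delta b|=r_k$. On $S_{r_k}$ we use $\Gamma(b,uv)=\bar u\,\Gamma(b,v)+\bar v\,\Gamma(b,u)$. This gives $\sum_kr_k\mathcal T(u_k,v_k)=T_1-2T_2+T_3$, where

$$\begin{aligned}T_1&:=\sum_kr_k\int_{\{|\delta b|>r_k\}}\delta b\,\big(u_k(x)v_k(y)-u_k(y)v_k(x)\big)\,J(dx,dy),\\ T_2&:=\sum_kr_k\int_{S_{r_k}}\bar v_k\,d\Gamma(b,u_k),\\ T_3&:=\sum_kr_k\,\Gamma(b,u_kv_k)(S_{r_k}).\end{aligned}$$

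*The term $T_1$.* The definition of $\mathcal K$ gives $|u_k(x)v_k(y)|\le w_k(x)^q+w_k(y)^q$. Moreover,

$$w_k^q\le2^q\sum_\lambda\lambda^q\sum_{j\le k}\mathbf 1_{E_{\lambda,j}},\qquad\sum_{k\ge j}r_k\mathbf 1_{\{r_k<|\delta b|\}}\le2\,(r_j\wedge|\delta b|).$$

By the symmetry of $J$, (1.6) and Lemma 3.2, it follows that

$$|T_1|\le C\sum_\lambda\lambda^q\sum_j\int_{E_{\lambda,j}\times E}|\delta b|\,(r_j\wedge|\delta b|)\,dJ\le C\sum_\lambda\lambda^q\Theta_\lambda\le C\Sigma.$$

*The term $T_2$.* Fix $k$ and drop it from the notation. Each of the functions $\varphi=\tilde v$ and $\varphi=w^{q/2}$ is continuous on $\mathcal K$, and satisfies $|\varphi|\le w^{q/2}$ and $|\partial_i\varphi|\le h_i^{1/2}$ on $\mathcal K\setminus\{0\}$. Put $\varphi_\lambda:=\chi(w/\lambda)\varphi$. Then $\frac12\varphi^2\le\sum_\lambda\varphi_\lambda^2\le\varphi^2$, and Lemma 2.3 applies to a constant multiple of this family. Using (1.7) for each $\varphi_\lambda(z)$, we obtain

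$$\int\tilde v^2\,d\nu_r\le CN_r(z),\qquad\int w^q\,d\nu_r<\infty.\tag{3.4}$$

Let $M(x,y)$ be the maximum of $|\tilde v|$ on the segment from $z(x)$ to $z(y)$. Since $v=h_1^{1/2}\tilde v$, we have $|\bar v|\le M\,\overline{h_1}^{\,1/2}$. Integrating $\nabla\tilde v$ along the segment gives

$$M(x,y)^2\le4\tilde v(x)^2+4\sum_i\overline{h_i}\,(\delta z^i)^2.$$

As $|\delta b|\le r$ on $S_r$, (3.1) and (3.4) yield

$$\int_{S_r}M^2\,d\Gamma(b)\le4\int\tilde v^2\,d\nu_r+4r^2e(z)\le CN_r(z).$$

By (1.4), the $k$th term of $T_2$ is at most $CN_r(z)^{1/2}\,r\,e(z)^{1/2}\le CN_r(z)$ in absolute value. Hence $|T_2|\le C\Sigma$.

*The term $T_3$.* On $\mathcal K$ we have $\partial_i(uv)=\sum_\lambda\partial_i\Phi_\lambda$. By (3.3),

$$\sum_\lambda\overline{|\partial_i\Phi_\lambda|}\le C\big(w(x)\vee w(y)\big)^{q/2}\,\overline{h_i}^{\,1/2}.$$

By (1.4), (3.1) and (3.4), the right-hand side is integrable on $S_r$ against $|\Gamma(b,z^i)|$. So (1.5) and dominated convergence give

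$$T_3=\sum_\lambda\sum_k\Gamma(b,U_{\lambda,k})(S_{r_k}).$$

Fix $\lambda$ and define

$$R_\lambda:=\bigcup_k\{(x,y)\in S_{r_k}\mid w_k(x)\vee w_k(y)>\lambda\}.$$

If $(x,y)\in S_{r_k}$ and $w_k(x)>\lambda$, then $x\in E_{\lambda,j}$ for some $j\le k$, and $(x,y)\in S_{r_j}$. By symmetry and (3.1),

$$\Gamma(b)(R_\lambda)\le2\Theta_\lambda.\tag{3.5}$$

By (1.5), $\Gamma(b,U_{\lambda,k})$ is carried by $\{w_k(x)\vee w_k(y)>\lambda\}$. Its value on $S_{r_k}$ is therefore its value on $R_\lambda$ minus its value on $R_\lambda\setminus S_{r_k}$. Summing over $k$,

$$\sum_k\Gamma(b,U_{\lambda,k})(S_{r_k})=\Gamma(b,U_\lambda)(R_\lambda)-\int_{R_\lambda}\delta b\sum_{k:\,r_k<|\delta b|}\delta U_{\lambda,k}\;dJ.$$

The inner sum is at most $C\lambda^q|\delta b|$ in absolute value, because $|U_{\lambda,k}|\le Cr_k\lambda^q$. Using (1.4) and (3.5), we arrive at

$$|T_3|\le C\sum_\lambda\big(\Theta_\lambda^{1/2}\mathcal E(U_\lambda)^{1/2}+\lambda^q\Theta_\lambda\big)\le C\sum_\lambda\big(\lambda^q\Theta_\lambda+\lambda^{-q}\mathcal E(U_\lambda)\big).$$

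Lemmas 3.2 and 3.3 bound this by $C\Sigma$. □

THEOREM 3.5 (Commutator estimate). *For each $1<p<\infty$ there is a constant $C_p$ with the following property. Let $(\mathcal E,\mathcal F)$ be any regular symmetric Dirichlet form, and let $b\in\mathcal F_{\rm loc}$ have $\|b\|_*<\infty$. Then*

$$|\mathcal C_b(f,g)|\le C_p\|b\|_*\|f\|_p\|g\|_{p'}$$

*for all $f\in\mathcal F\cap L^p$ and $g\in\mathcal F\cap L^{p'}$ such that $bf,bg\in L^2$. In particular, $[\sqrt A,b]$ extends to an operator on $L^p(E;m)$ of norm at most $C_p\|b\|_*$.*

PROOF. By homogeneity we may assume that $b$ satisfies (1.7). Replacing $b$ by $b_n:=(-n)\vee b\wedge n$ decreases $\nu_r^b$, and $\mathcal C_{b_n}(f,g)\to\mathcal C_b(f,g)$. So we may take $b$ bounded.

The functions $\mathrm{sgn}(f)\,\big((|f|-1/n)^+\wedge n\big)$ converge to $f$ in $\mathcal F$ ([9], Theorem 1.4.2) and in $L^p$, and likewise for $g$. So we may also take $f,g\in\mathcal F\cap L^1\cap L^\infty$, with $\|f\|_p=\|g\|_{p'}=1$.

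Let $c(r):=\mathcal C_b(Q_rf,Q_rg)$. By the spectral theorem, $c(r)\to\mathcal C_b(f,g)$ as $r\downarrow0$ and $c(r)\to0$ as $r\to\infty$. When $c$ is differentiated, the two terms containing $b\,\sqrt AQ_rf\cdot\sqrt AQ_rg$ cancel, leaving

$$-c'(r)=\mathcal T(Q_rf,Q_rg)=:\tau(r).$$

Hence

$$\mathcal C_b(f,g)=2\lim_{n\to\infty}\int_{2^{-n}}^{2^{n+1}}\big(\tau(r)-\tau(2r)\big)\,dr.\tag{3.6}$$

Since $Q_{2r}=Q_r-D_r$ and $\mathcal T$ is antisymmetric,

$$\tau(r)-\tau(2r)=\mathcal T(Q_rf,D_rg)-\mathcal T(D_rf,D_rg)-\mathcal T(Q_rg,D_rf).$$

The third term is the first with $(f,p)$ and $(g,p')$ exchanged. It is thus enough to treat $\mathcal T(u_r,v_r)$, where $z_r=(u_r,v_r,w_r)$ is one of the two triples in Proposition 2.4.

For $s\in[1,2]$ put $r_k:=2^{n-k}s$. Proposition 3.4 and (2.3) give

$$\begin{aligned}\Big|\int_{2^{-n}}^{2^{n+1}}\mathcal T(u_r,v_r)\,dr\Big|&=\Big|\int_1^2\sum_{k=0}^{2n}r_k\,\mathcal T(u_{r_k},v_{r_k})\,\frac{ds}s\Big|\\&\le C\|\phi\|_q^q+C\int_0^\infty\mathcal N(r)\,\frac{dr}r\le C.\end{aligned}$$

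In view of (3.6), the proof is complete. □

**4. Further study of the Carleson condition.** For $b\in\mathcal F_{\rm loc}$, let $\langle M^{b,c}\rangle$ be the positive continuous additive functional with Revuz measure $\mu^c_{\langle b\rangle}$. The quadratic variation in (1.2) is

$$[b(X)]_t:=\langle M^{b,c}\rangle_t+\sum_{0<s\le t,\ s<\zeta}\big(b(X_s)-b(X_{s-})\big)^2.$$

We will use the following inequality of Stollmann and Voigt [17]. If a smooth measure $\mu$ has $\alpha$-potential at most $a$ quasi-everywhere, then

$$\int u^2\,d\mu\le a\big(\mathcal E(u)+\alpha\|u\|_2^2\big)\qquad\text{for }u\in\mathcal F.\tag{4.1}$$

PROPOSITION 4.1. *Let $b\in\mathcal F_{\rm loc}$ and $K>0$.*

(i) *If $\Gamma(b)(dx\times E)\le K^2m(dx)$, then $\|b\|_*\le K$.*

(ii) *If* (1.2) *holds, then $\|b\|_*\le8K$.*

PROOF. We may take $K=1$. In case (i), $\nu_r^b\le m$ for every $r$.

For (ii), fix $r$ and put $t:=r^2$. Define the additive functional $Y$ in the same way as $[b(X)]$, except that a jump of size $a$ contributes $a^2\wedge r|a|$. By the Lévy system formula, the compensator of $Y$ has Revuz measure $2\nu_r^b$.

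Let $\sigma:=\inf\{s\mid[b(X)]_s>4t\}$. For $x$ outside a properly exceptional set, (1.2) gives $\mathbf P_x(\sigma\le t)\le\frac12$. Treating the last jump separately, we also get

$$\mathbf E_x[Y_{\sigma\wedge t}]\le4t+r\,\mathbf E_x\big[\,[b(X)]_t^{1/2}\big]\le5t.$$

By the strong Markov property, the $n$th iterate of $\sigma$ is at most $t$ with probability at most $2^{-n}$. Summing over the successive intervals gives $\mathbf E_x[Y_t]\le10t$. The Markov property at the times $t,2t,\dots$ then yields

$$\mathbf E_x\int_0^\infty e^{-s/t}\,dY_s\le\frac{10t}{1-e^{-1}}\le16t.$$

Now (4.1), with $\alpha=1/t$, shows that $\int u^2d\nu_r^b\le8(\|u\|_2^2+r^2\mathcal E(u))$. Hence $b/8$ satisfies (1.7). □

COROLLARY 4.2. *Let $E$ be countable, let $m>0$, and let $c(x,y)=c(y,x)\ge0$ have finite row sums. Let $A$ be the operator associated with the closure of the form $\frac12\sum_{x,y}c(x,y)(u(y)-u(x))^2$ on finitely supported functions. Then, for $1<p<\infty$,*

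$$\big\|[\sqrt A,b]\big\|_{p\to p}\le C_p\sup_x\Big(\frac1{m(x)}\sum_yc(x,y)\big(b(y)-b(x)\big)^2\Big)^{1/2}.$$

PROOF. Here $J=c/2$. Combine Proposition 4.1(i) with Theorem 3.5. □

Neither the degrees of the graph nor the increments of $b$ need be bounded. The corollary covers every function that is Lipschitz for an intrinsic metric in the sense of Frank, Lenz and Wingert [8].

We turn to the converse. For bounded $b$, the norm $\|[\sqrt A,b]\|_{p\to p}\in[0,\infty]$ means the norm of the form $\mathcal C_b$ on $(\mathcal F\cap L^p)\times(\mathcal F\cap L^{p'})$.

THEOREM 4.3. *Let $b\in\mathcal F_{\rm loc}$ be bounded, and suppose that $\|[\sqrt A,b]\|_{p\to p}\le1$ for some $1<p<\infty$. Then $\frac12\mu^c_{\langle b\rangle}\le m$. Moreover, for $r>0$ and nonnegative $u\in\mathcal F\cap C_c(E)$,*

$$\int u(x)u(y)\big(|\delta b|^2\wedge r^2\big)\,J(dx,dy)\le4\big(\|u\|_2^2+r\|u\|_2\,\mathcal E(u)^{1/2}\big).\tag{4.2}$$

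*In particular, if $J=0$, then $\|b\|_*\le\|[\sqrt A,b]\|_{p\to p}\le C_p\|b\|_*$ for every bounded $b\in\mathcal F_{\rm loc}$.*

PROOF. By antisymmetry and interpolation we may assume $p=2$. For $f\in\mathcal F$, the functional $g\mapsto(bf,\sqrt Ag)_m$ is then $L^2$-bounded, so $bf\in\mathcal F$. Thus multiplication by $b$ is bounded on $\mathcal F$, and it generates the group $e^{i\xi b}$ on the complexification of $\mathcal F$. We have

$$\frac d{d\xi}\big(e^{-i\xi b}\sqrt A\,e^{i\xi b}u\big)=i\,e^{-i\xi b}[\sqrt A,b]\,e^{i\xi b}u.$$

Hence $\|\sqrt A(e^{i\xi b}u)\|_2\le\mathcal E(u)^{1/2}+\xi\|u\|_2$ for $\xi>0$. Squaring this and expanding the left-hand side by (1.3), we get

$$\frac{\xi^2}2\int u^2d\mu^c_{\langle b\rangle}+2\int u(x)u(y)\big(1-\cos(\xi\,\delta b)\big)\,dJ\le2\xi\|u\|_2\mathcal E(u)^{1/2}+\xi^2\|u\|_2^2.$$

The first assertion follows on dividing by $\xi^2$ and letting $\xi\to\infty$. For (4.2), average over $\xi\in[0,1/r]$ and use $1-a^{-1}\sin a\ge(a^2\wedge1)/7$. The last assertion follows from the first, Proposition 4.1(i) and Theorem 3.5. □

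Finally, let $(E,\varrho)$ be a metric space whose closed balls are compact, and suppose that $m(B(x,\ell))\asymp\ell^d$ for all $x\in E$ and $\ell>0$. Let $0<\alpha<2$. We call $X$ *$\alpha$-stable-like* if $\mathcal E$ has no strongly local part and no killing, the compactly supported Lipschitz functions form a core, and

$$J(dx,dy)\asymp\varrho(x,y)^{-d-\alpha}\,m(dx)\,m(dy).$$

No continuity of the jump kernel is assumed.

THEOREM 4.4. *Suppose that $X$ is $\alpha$-stable-like, $1<p<\infty$, and $b\in\mathcal F_{\rm loc}$ is bounded. Then*

$$\big\|[\sqrt A,b]\big\|_{p\to p}^2\asymp\sup_B\frac1{m(B)}\int_B\int_B\frac{(b(y)-b(x))^2}{\varrho(x,y)^{d+\alpha}}\,m(dx)\,m(dy),\tag{4.3}$$

*where $B$ runs over all balls. The implied constants depend only on $p$, $d$, $\alpha$ and the constants in the assumptions on $m$ and $J$.*

PROOF. In this proof $C$ may depend on the quantities just listed. Consider the following property: for every ball $B$ of radius $\ell$ and every $M\ge1$,

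$$(m\otimes m)\big\{(x,y)\in B\times B\mid|\delta b|>M\ell^{\alpha/2}\big\}\le CM^{-1}m(B)^2.\tag{4.4}$$

We first observe that (4.4) implies

$$|\delta b|\le C\varrho^{\alpha/2}\qquad m\otimes m\text{-a.e.}\tag{4.5}$$

Indeed, by Fubini's theorem, each ball $B$ of radius $\ell$ has a constant $c_B$ such that $|b-c_B|\le M\ell^{\alpha/2}$ on $B$ outside a set of measure $CM^{-1}m(B)$. Fix $M$ large. Then $|c_B-c_{B'}|\le2M\ell^{\alpha/2}$ whenever $B'\subset B$ has radius $\ell/2$. Also, $c_{B(x,\ell)}\to b(x)$ as $\ell\downarrow0$ at every Lebesgue point of $b$. Summing a geometric series gives (4.5).

Suppose that the left-hand side of (4.3) is at most $1$. Given a ball $B$ of radius $\ell$, take an $\ell^{-1}$-Lipschitz function $u$ with $\mathbf 1_B\le u\le\mathbf 1_{2B}$. Then $\|u\|_2^2\le C\ell^d$ and $\mathcal E(u)\le C\ell^{d-\alpha}$. With $r=M\ell^{\alpha/2}$, (4.2) gives

$$\int_{B\times B}\big(|\delta b|^2\wedge M^2\ell^\alpha\big)\,dJ\le CM\ell^d\qquad\text{for }M\ge1.\tag{4.6}$$

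This implies (4.4), and hence (4.5). For a large fixed $M$, the truncation in (4.6) therefore has no effect, and the right-hand side of (4.3) is at most $C$.

Conversely, suppose that the right-hand side of (4.3) is at most $1$. Chebyshev's inequality gives (4.4), so (4.5) holds. Fix $r>0$ and put $\ell_n:=2^{-n}r^{2/\alpha}$ and $B_n(x):=B(x,\ell_n)$. We claim that

$$\nu_r^b(B_n(x))\le C(1+n)\,\ell_n^d\qquad\text{for }n\ge0.\tag{4.7}$$

Jumps of length at most $\ell_n$ contribute at most $C\ell_n^d$, by hypothesis. By (4.5), those of length between $\ell_n$ and $\ell_0$ contribute at most $Cn\ell_n^d$. For the longer ones we use the term $r|\delta b|$ in (1.6), which gives at most $Cr\ell_0^{-\alpha/2}\ell_n^d=C\ell_n^d$.

Let $u\in\mathcal F\cap C_c(E)$, and let $u_n(x)$ be the average of $u$ over $B_n(x)$. By Jensen's inequality,

$$u_0(x)^2\le C\ell_0^{-d}\int_{B_0(x)}u^2\,dm,\qquad|u_{n+1}(x)-u_n(x)|^2\le C\ell_n^{\alpha-d}\,\Gamma(u)(B_n(x)\times E).$$

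Integrate these against $\nu_r^b$, using Fubini's theorem and (4.7). Since $u_n\to u$ pointwise,

$$\|u\|_{L^2(\nu_r^b)}\le C\|u\|_2+C\sum_{n\ge0}(1+n)^{1/2}\ell_n^{\alpha/2}\,\mathcal E(u)^{1/2}\le C\big(\|u\|_2+r\,\mathcal E(u)^{1/2}\big).$$

This extends to all $u\in\mathcal F$ by quasi-everywhere approximation and Fatou's lemma. Thus $\|b\|_*\le C$, and Theorem 3.5 applies. □

REMARK 4.5. (i) On $\mathbb R^d$, the right-hand side of (4.3) is comparable to $\|(-\Delta)^{\alpha/4}b\|_{\rm BMO}^2$, by a theorem of Strichartz [18]. So Theorem 4.4 extends Murray's characterization to measurable coefficients and to Ahlfors regular spaces. Its upper bound for the commutator does not use the boundedness of $b$.

(ii) The term $r|\delta b|$ in (1.6) cannot be replaced by $r^{2-\theta}|\delta b|^\theta$ for any $0<\theta<1$. To see this, take $E=\{0,1\}$ with counting measure, and let

$$\mathcal E(u)=\varepsilon(u(1)-u(0))^2+u(0)^2+u(1)^2,\qquad b(1)-b(0)=\varepsilon^{-1/\theta}.$$

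The modified condition holds for every $\varepsilon>0$. The commutator has norm $\frac12\varepsilon^{-1/\theta}(\sqrt{1+2\varepsilon}-1)$, which tends to infinity as $\varepsilon\downarrow0$.
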